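\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cY}{\mathscr{Y}}
\newcommand{\cZ}{\mathscr{Z}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tame}{\mathrm{tame}}
\newcommand{\wild}{\mathrm{wild}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Sw}{\mathrm{Sw}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\wl}{\omega^{\log}}
\newcommand{\eps}{\varepsilon}

\title[The wild base change conductor of a Jacobian]{The wild base change conductor of a Jacobian: weak ramification and an optimal lower bound}
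\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eriksson, Halle and Nicaise showed that the wild part of the base change conductor of a Jacobian is a quarter of the Swan conductor when the curve has potential good reduction with weakly ramified Galois action. We remove the assumption of potential good reduction and prove the converse: for an arbitrary curve, the formula holds exactly when the action on the components of the semistable reduction is weakly ramified. For every wildly ramified curve we show that the ratio of the two conductors is at least $(p-1)/(8p)$ in odd residue characteristic $p$, and at least $1/12$ if $p=2$. Both constants are attained. The proofs rest on two exact formulas that are valid for all curves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Let $R$ be a complete discrete valuation ring with fraction field $K$ and algebraically closed residue field $k$ of characteristic $p>0$. The N\'eron model of an abelian variety $A$ over $K$ changes under ramified extensions of $K$, and its identity component stabilizes once the reduction is semi-abelian. The \emph{base change conductor} $c(A)$ of Chai and Yu \cite{CY,Chai} records the total change of the Lie algebra. Halle and Nicaise \cite{HN} decomposed it as
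\[ c(A)=c_\tame(A)+c_\wild(A), \]
where the first term accounts for the tame extensions of $K$. This article is about the second term, for the Jacobian $J$ of a smooth, projective and geometrically connected $K$-curve $C$ of genus $g\geq 1$.

\subsection{}
It is natural to compare $c_\wild(J)$ with the Swan conductor $\Sw(C)$ of $H^1(C_{K^s},\mathbb Q_\ell)$. For potential multiplicative reduction one has $c_\wild(J)=\frac14\Sw(C)$, by \cite{CY,Chai,HN}. For potential ordinary reduction, Chai and Kappen \cite{CK} expressed $c(J)$ through a refined Artin character. Elliptic curves are treated in \cite[Ch.~7]{HN}, and there the ratio $1/12$ also occurs.

Our starting point is the work of Eriksson, Halle and Nicaise \cite{EHN} on curves of index one. They gave a combinatorial formula for $c_\tame(J)$. Their main result on the wild part \cite[Thm.~11.1]{EHN} assumes that $C$ acquires good reduction over a purely wild extension, and that the Galois action on the special fiber is weakly ramified. It states that
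\[ c_\tame(J)=\frac u2\quad\text{and}\quad c_\wild(J)=\frac14\Sw(C), \]
where $u$ is the unipotent rank of $J$. The proof depends on the description of weak wild quotient singularities by Obus and Wewers \cite{OW}.

\subsection{}
We determine all curves for which this formula for $c_\wild(J)$ holds. Choose a Galois extension $K'/K$ and an equivariant semistable model of $C_{K'}$. The stabilizer of an irreducible component of the special fiber induces a group of automorphisms of its normalization. We call $C$ \emph{weakly ramified} if all second ramification groups of these automorphism groups are trivial. The condition is automatic for rational components, and it does not depend on the choices. It is also automatic for ordinary components \cite[Lemma~9.5]{EHN}.

\begin{theorem}\label{thm:A}
Let $C$ be a curve as above, of any index and any reduction type.
\begin{enumerate}
\item If $C$ is weakly ramified, then $c_\wild(J)=\frac14\Sw(C)$. If moreover $K'/K$ can be chosen purely wild, then $c_\tame(J)=u/2$.
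\item If $C$ is not weakly ramified, then $c_\wild(J)<\frac14\Sw(C)$.
\end{enumerate}
\end{theorem}

The Galois group may permute the components, interchange the branches of a node, or act non-faithfully on a component. Our second result says how far $c_\wild(J)$ can drop in case (2).

\begin{theorem}\label{thm:B}
For every curve $C$ we have
\[ c_\wild(J)\geq\gamma_p\,\Sw(C),\qquad\text{where}\quad
\gamma_p=\begin{cases} 1/12 & \text{if } p=2,\\ (p-1)/(8p) & \text{if } p \text{ is odd.}\end{cases} \]
Over every field $K$ as above, equality holds for some curve with $\Sw(C)\neq0$.
\end{theorem}

\subsection{}
Both theorems come from exact formulas. Put $\tau(C)=\frac14\Sw(C)-c_\wild(J)$. For a cyclic extension $L/K$ of degree $p$, we show in Theorem~\ref{thm:step} that
\[ p\,\tau(C)-\tau(C_L)=\frac{p^2-1}{12}\sum_z\lambda_z\,(j_z^2-\eps_z). \]
The sum runs over the nodes of a suitable equivariant model of $C_L$, and its terms are explicit and non-negative. This is an arithmetic counterpart of Hirzebruch's signature formula for ramified coverings \cite{Hir}. As in \cite{EHN}, we use Deligne's Riemann--Roch theorem and localized Chern classes. However, we blow up before taking the quotient, so that only toric singularities appear.

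The second formula, Theorem~\ref{thm:integral}, computes $c_\wild(J)$ from $\Sw(C)$ and a different function on a Berkovich skeleton. Different functions were studied by Cohen, Temkin and Trushin \cite{CTT} and, for base change of curves, by Waeterschoot \cite{Wae}. Theorem~\ref{thm:A}(1) follows from a maximum principle for such functions.

\subsection{}
Section~\ref{sec:prelim} fixes notation and rewrites the Riemann--Roch formula of \cite{EHN} in logarithmic terms. Sections~\ref{sec:quot} and~\ref{sec:step} deal with extensions of degree $p$, and Section~\ref{sec:diff} with the different function. We prove Theorem~\ref{thm:B} in Section~\ref{sec:lower} and Theorem~\ref{thm:A} in Section~\ref{sec:weak}. The methods are specific to curves, and we do not know whether Theorem~\ref{thm:B} holds for all abelian varieties.

\section{Preliminaries}\label{sec:prelim}

\subsection{Fields and conductors}

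\subsubsection{}
We fix a uniformizer $t$ of $R$ and a separable closure $K^s$, with valuation $v$ normalized by $v(t)=1$. Extensions of $K$ are finite and contained in $K^s$. For $d$ prime to $p$, the extension of degree $d$ is denoted by $K(d)$. A Galois extension consists of a tame extension followed by a $p$-extension. The latter is a tower of cyclic extensions of degree $p$, which we call \emph{steps}. The tower can be chosen to pass through any given chain of intermediate fields.

\subsubsection{}
Let $\mathscr J$ and $\mathscr J'$ be the N\'eron models of $J$ and $J_{K'}$, where $J_{K'}$ has semi-abelian reduction. Then $[K':K]\,c(J)$ is the length of the cokernel of $\mathrm{Lie}\,\mathscr J\otimes R_{K'}\to\mathrm{Lie}\,\mathscr J'$. The definition in \cite[Ch.~6]{HN} amounts to
\[ c_\wild(J)=\lim_d\ \frac1d\,c(J_{K(d)}), \]
with $d$ ordered by divisibility. The conductors of $C_M$ and $J_M$ are always computed with $M$ as base field. Thus a tame extension of degree $d$ multiplies $c_\wild$, $\Sw$ and $\tau$ by $d$. All three vanish if $C$ has a semistable model.

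\subsection{Models of curves}

\subsubsection{}
An \emph{sncd-model} $\cC$ of $C$ is a regular proper model whose special fiber has strict normal crossings. We write $n_E$ and $g_E$ for the multiplicity and genus of a component $E$ of $\cC_k$. A closed point $z\in\cC_k$ is a \emph{node} if it lies on two components, and is \emph{free} otherwise. Let $m_z$ be the greatest common divisor of the multiplicities of the components through $z$. Writing $n,n'$ for the two multiplicities at a node, we put
\[ \lambda_z=\frac{m_z^2}{nn'},\qquad \Lambda(\cC)=\sum_{\text{nodes}}\lambda_z,\qquad
\Delta(\cC)=\sum_{\text{nodes}}\Big(\frac n{n'}+\frac{n'}n+\lambda_z-3\Big). \]
In the notation of \cite{EHN}, $\Delta(\cC)=3(R(\cC)-E(\cC))$.

Models carry the log structure defined by the special fiber, and $\Omega$ always denotes logarithmic differentials. We write line bundles additively. The determinant of $\Omega_{\cC/R}$ is
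\[ \wl_\cC=\omega_{\cC/R}+\cC_{k,\red}-\cC_k. \]
This is also a line bundle on log regular models. It is compatible with toric blow-ups and with normalized tame base change, and at log smooth points with every normalized base change \cite[\S3]{EHN15}.

\subsubsection{}
Consider a point of a log regular model where two components meet. Let $P\cong\Z^2$ be its lattice of monomials, let $\nu,\nu'\in P^\vee$ be non-zero vectors on the rays of the two components, and let $m$ be the largest integer dividing the class of $t$ in $P$. In a toric resolution \cite[\S10]{Kato2}, all nodes $z$ over this point have $m_z=m$, and
\begin{equation}\label{eq:toric}
\sum_z\lambda_z=\frac{m^2\,|\det(\nu,\nu')|}{\nu(t)\,\nu'(t)}.
\end{equation}
Indeed, the right side is additive under subdivision, and it equals $\lambda_z$ for a regular cone.

\subsubsection{}
For a component $E$ of an sncd-model we put
\[ \chi_E=n_E\deg(\wl_\cC|_E),\qquad \kappa_E=n_E(2g_E-2)+\sum_{z\in E}(n_E-m_z),\qquad d_E=\gcd_{z\in E}m_z. \]
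By adjunction, $\chi_E-\kappa_E$ is the sum of the $m_z$ over the nodes on $E$. A pair $(E,z)$ with $z\in E$ closed is a \emph{flag}. We identify $E$ with its strict transforms. Then $m_z$ depends only on the flag, and $\kappa_E$ and $d_E$ depend only on $E$.

\begin{lemma}\label{lem:comb}
\begin{enumerate}
\item We have $\kappa_E\in2d_E\Z$ and $\kappa_E\geq-2d_E$. If $\kappa_E<0$, the number of points $z\in E$ with $m_z\neq n_E$ is $0$ or $2$.
\item For every non-negative function $\varphi$ on the set of components,
\[ \sum_E\varphi(E)\chi_E+\sum_{\text{nodes }z\in E\cap E'}m_z\,|\varphi(E)-\varphi(E')|\geq0. \]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a node $z\in E$, let $n_z$ be the multiplicity of the other component. The integers $n_z/d_E$ generate $\Z/(n_E/d_E)$, and their sum in this group is zero because $E\cdot\cC_k=0$. They are therefore the local monodromies of a connected cyclic cover of degree $n_E/d_E$ of a compact Riemann surface of genus $g_E$. This cover has Euler characteristic $-\kappa_E/d_E$, which must be even and at most $2$. If it is $2$, the cover is a sphere, so there are $0$ or $2$ branch points.

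(2) Decomposing $\varphi$ according to its level sets, we may assume that it is the characteristic function of a connected set $U$ of components. If $U$ contains all components, the expression is $2g-2$. Otherwise it is $\sum_{E\in U}\kappa_E+2\sum_zm_z$, where $z$ runs over the nodes lying on some member of $U$. Choose a spanning tree of $U$ and a node joining $U$ to its complement. Following the tree towards this node assigns to each $E\in U$ a different node $z\in E$, and $\kappa_E+2m_z\geq0$ by (1).
\end{proof}

\subsection{Deligne--Riemann--Roch}
For curves of index one, the next proposition is a reformulation of \cite[Thm.~5.4 and Cor.~6.5]{EHN}. The use of Winters' theorem is also taken from there.

\begin{prop}\label{prop:DRR}
Let $\cC$ be an sncd-model of $C$. Then $c_\tame(J)=u/2-\Delta(\cC)/12$. Let $M/K$ have degree $N$, let $\cC'$ be an sncd-model of $C_M$ with a morphism $\rho\colon\cC'\to\cC$ extending $C_M\to C$, and define the vertical divisor $F$ by $\rho^*\wl_\cC=\wl_{\cC'}+F$. Then
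\begin{multline}\label{eq:DRR}
12\big(Nc_\wild(J)-c_\wild(J_M)\big)=N\,\Sw(C)-\Sw(C_M)\\
+2F\cdot\rho^*\wl_\cC-F^2+N\Lambda(\cC)-\Lambda(\cC').
\end{multline}
\end{prop}

\begin{proof}
Whatever the index of $C$, the kernel and cokernel of $H^1(\cC,\cO)\to\mathrm{Lie}\,\mathscr J$ have the same length, and $u=g-p_a(\cC_{k,\red})$ \cite[Thm.~3.1 and \S7]{LLR}. Let $\delta$ be the number of nodes. By Saito's theorem \cite{Saito} (see \cite[Prop.~5.1 and Lemma~6.2]{EHN}), Deligne's isomorphism on the generic fiber \cite{Del} gives an equality of lattices
\[ 12\det(\mathrm{Lie}\,\mathscr J)^\vee=\langle\omega_{\cC/R},\omega_{\cC/R}\rangle+2u+\delta+\Sw(C). \]
The divisor $\Theta=\cC_k-\cC_{k,\red}$ satisfies $\Theta\cdot\wl_\cC=2u$ and $\Theta^2=\Lambda(\cC)-\Delta(\cC)-\delta$. Put $c^\circ(\cC)=u/2-\Delta(\cC)/12$. By \cite[Prop.~4.1]{EHN}, the right side above equals
\[ \langle\wl_\cC,\wl_\cC\rangle+\Sw(C)+\Lambda(\cC)+12c^\circ(\cC). \]
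Comparing with the same formula for $\cC'$ gives \eqref{eq:DRR} with $c-c^\circ$ in place of $c_\wild$.

Now let $M/K$ be tame, and let $\cC'$ be the minimal resolution of the normalized base change of $\cC$. Then $F=0$. Before resolving, there are $\gcd(N,m_z)$ points over a node $z$, each with lattice $\Z^2+\Z(n,n')/N$. So \eqref{eq:toric} gives $\Lambda(\cC')=N\Lambda(\cC)$, and $c-c^\circ$ is multiplied by $N$.

Over $\mathbb C(\!(t)\!)$ we can make $\cC'$ semistable in this way, which shows that $c^\circ=c\in[0,g]$. By \cite{Win}, every dual graph with its genera and multiplicities occurs over $\mathbb C(\!(t)\!)$. Hence $c^\circ\in[0,g]$ for all sncd-models, and $c(J)-c^\circ(\cC)=\lim_d c(J_{K(d)})/d=c_\wild(J)$.
\end{proof}

\section{The quotient construction}\label{sec:quot}

In this section and the next, $L/K$ is cyclic of degree $p$ with generator $\sigma$. We fix a uniformizer $\pi$ of $L$ and let $s=v_L(\sigma\pi/\pi-1)$ be the ramification jump. Recall that $p\in\pi^{(p-1)s}R_L$.

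\subsection{The logarithmic fixed ideal}
Let $\cZ$ be an sncd-model of $C_L$ on which $\sigma$ acts, such that the two components through a node never belong to the same orbit. Any model is dominated by one of this kind: take an equivariant sncd-model above it and blow up all nodes.

At a fixed closed point $z$, choose regular parameters $x,y$ such that $\cZ_{k,\red}$ is given by $x=0$ or by $xy=0$. Put
\[ \alpha=\frac{\sigma x}x-1,\qquad
\beta=\begin{cases}\sigma y-y&\text{if $z$ is free,}\\ \sigma y/y-1&\text{if $z$ is a node.}\end{cases} \]
Both vanish at $z$, since $\sigma$ has order $p$. The ideal $(\alpha,\beta)$ is generated by the elements $\sigma h-h$ with $h\in\cO_{\cZ,z}$, together with the elements $\sigma h/h-1$ with $h$ dividing a power of $\pi$. These ideals glue to a coherent ideal $\cI$, which is trivial away from the fixed points and contains $\pi^s$. We write
\[ \Phi=\sum_Ea_EE,\qquad 0\leq a_E\leq s\,n_E, \]
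for its divisorial part. At a free point, the ordinary fixed scheme has ideal $(x\alpha,\beta)$.

\begin{definition}
A fixed point $z$ is \emph{adapted} if $\cI_z$ is principal and, when $z$ is free, $(x\alpha,\beta)$ is principal as well. The model $\cZ$ is \emph{adapted} if all its fixed closed points are.
\end{definition}

The next result is a variant of Kato's theorem on clean models \cite{Kato1}. We give a direct proof.

\begin{prop}\label{prop:adapted}
Every model of $C_L$ is dominated by an adapted model. Blowing up an orbit of nodes preserves adaptedness, and $\cI$ pulls back under such a blow-up.
\end{prop}

\begin{proof}
Blow up a fixed point $z$, and let $e$ be a local equation of the exceptional curve. A computation in the two charts shows that the new ideal $\cI$ is $(\alpha,\beta)$ if $z$ is a node, and $(\alpha,\beta/e)$ if $z$ is free. If $z$ is an adapted node, say with $\beta=h\alpha$, the ordinary fixed ideal at a free point of the exceptional curve is $\alpha\cdot(e,h-1)$. It is principal, because $h-1$ is either a unit or divisible by $e$. This proves the second assertion.

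For the first, note that only finitely many points are not adapted. Let $\alpha_0,\beta_0$ be obtained from $\alpha,\beta$ by removing their common factor, and let $\iota(z)$ be the colength of $(\alpha_0,\beta_0)$. Blow up a non-adapted point $z$. If $z$ is a node, we remove a factor $e^r$ with $r\geq1$ from both $\alpha_0$ and $\beta_0$, so the values of $\iota$ above $z$ add up to $\iota(z)-r^2$. If $z$ is free, then $\beta_0$ vanishes at $z$. We remove $e^r$ from $\alpha_0$ and $e^{r+1}$ from $\beta_0$, with $r\geq0$, and the values add up to $\iota(z)-r(r+1)$.

Suppose that blowing up non-adapted points does not terminate. Then there is an infinite chain $z_0,z_1,\ldots$ of infinitely near non-adapted points. By the above, we may assume that all of them are free. There is then $y\in\widehat\cO_{z_0}$ such that $x$ and $y_i=y/x^i$ are regular parameters at $z_i$ for all $i$. The formal curve $y=0$ is determined by the chain, so it is $\sigma$-stable.

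The discrete valuation ring $\widehat\cO_{z_0}/(y)$ contains $R_L$, so $\sigma$ acts on it with order $p$. In this ring $\alpha$ has finite valuation $s'\geq1$, and $\sigma y/y$ has norm $1$. By Hilbert's Theorem 90, after multiplying $y$ by a unit we have $\sigma y/y\equiv(1+\alpha)^b\bmod y$ for some integer $b$. Choose $i>s'$ with $i\equiv b\bmod p$. At $z_i$, the element $\alpha$ is a unit times $x^{s'}$, and
\[ \sigma y_i/y_i-1\in(p\alpha,\alpha^2,y)\subset(x\alpha). \]
So $z_i$ is adapted, which is a contradiction.
\end{proof}

\subsection{The quotient of an adapted model}
From now on $\cZ$ is adapted, so that $\cI=\cO(-\Phi)$. Put $\cY_0=\cZ/\langle\sigma\rangle$. At a fixed node, let $\gamma\in\{\alpha,\beta\}$ generate $\cI$. Define $w\colon\Z^2\to k$ by letting $w(i,i')$ be the residue class of $(i\alpha+i'\beta)/\gamma$.

\begin{prop}\label{prop:quotient}
The model $\cY_0$ is log regular. The image of a free point is a regular point at which $\cY_{0,k,\red}$ is smooth. At a fixed node the image of $w$ is $\mathbb F_p$, and the lattice of monomials of $\cY_0$ is $\ker w$. The sheaf $\Omega_{\cZ/\cY_0}$ is locally generated by one element, and it has length $(p-1)a_E$ at the generic point of $E$.
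\end{prop}

\begin{proof}
The quotient map is \'etale away from the fixed points. Let $B$ be the completed local ring at a fixed point, and put $A=B^\sigma$.

Suppose first that the point is free. We use the following result of Kir\'aly and L\"utkebohmert \cite[Prop.~5]{KL}: if $\sigma h-h$ generates the ordinary fixed ideal, then $1,h,\ldots,h^{p-1}$ is an $A$-basis of $B$. As $\cI$ is a positive power of $(x)$, there are two cases.

If $\beta\in(x\alpha)$, then $B=A[x]$. Let $x_0$ be the norm of $x$, and choose $y_0\in A$ congruent to $y$ modulo $x$.

Otherwise $\beta$ generates $\cI$ and $B=A[y]$. The operator $(\sigma-1)/\beta$ induces $d/dy$ on $B/(x)=k[\![y]\!]$, so $A$ maps into $k[\![y^p]\!]$. If we write $x=\sum_{i<p}x_iy^i$ with $x_i\in A$, all $x_i$ are therefore divisible by $x$, and $x_0/x$ is a unit. Let $y_0$ be the norm of $y$.

In both cases $B/(x_0,y_0)$ has length $p$. So $x_0,y_0$ are regular parameters of $A$, and $x_0$ defines the reduced special fiber. The module $\Omega_{B/A}$ is generated by $d\log x$ in the first case and by $dy$ in the second. The ordinary differents are $(x\alpha)^{p-1}$ and $\beta^{p-1}$, so the logarithmic ones are $\alpha^{p-1}$ and $\beta^{p-1}$. This also proves the assertion about lengths.

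Now suppose that the point is a node. The $A$-linear operator $D=(\sigma-1)/\gamma$ preserves all monomial ideals, and for $h\in B$ we have
\begin{equation}\label{eq:D}
D(hx^iy^{i'})\equiv w(i,i')\,hx^iy^{i'}\mod x^iy^{i'}\mathfrak m_B.
\end{equation}
Let $Q(T)$ be the characteristic polynomial of $D$ on $\mathrm{Frac}\,B$ over $\mathrm{Frac}\,A$. It has degree $p$ and coefficients in $A$, and $Q(0)=0$. By \eqref{eq:D}, every value of $w$ is a root of its reduction. Since $w$ takes the value $1$, its image is $\mathbb F_p$ and $Q$ reduces to $T^p-T$.

Write $Q=TQ_1$. Then $Q_1(D)$ maps $B$ into $\ker D=A$, and it sends each monomial with exponent in $\ker w$ to a unit multiple of itself. By \eqref{eq:D}, the initial form of any element of $A$ involves only such monomials. By successive approximation, the invariant multiples of the non-constant ones generate $\mathfrak m_A$. Thus $A$ is log regular with monoid $\mathbb N^2\cap\ker w$. Finally, $\ker w$ contains a vector that is non-zero modulo $p$. The corresponding relation in $\Omega_{B/A}$ eliminates one of the generators $d\log x$, $d\log y$.
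\end{proof}

\subsection{Invariants of nodes}
Let $z$ be a fixed node on $E=\{x=0\}$ and $E'=\{y=0\}$. Let $n,n'$ be the multiplicities of these components in $\cZ_k$, and $a,a'$ their multiplicities in $\Phi$. Put $\mu=(n,n')/m_z\in\Z^2$ and
\[ j(E,z)=\frac{an'-a'n}{m_z},\qquad j_z=|j(E,z)|,\qquad
\eps_z=\begin{cases}1&\text{if }w(\mu)=0,\\0&\text{otherwise.}\end{cases} \]
At a node that is not fixed we put $j=\eps=0$. If $z$ is blown up, both new nodes have the same $m_z$, $j_z$ and $\eps_z$ as $z$.

\begin{lemma}\label{lem:node}
Let $z$ be a fixed node.
\begin{enumerate}
\item If $\eps_z=1$, then $j_z$ is prime to $p$. In particular, $j_z\geq\eps_z$ always holds.
\item If $\eps_z=0$ and $m_z$ is prime to $p$, then $j_z=0$.
\item If $\sigma$ acts non-trivially on $E$, with ramification jump $h$ at $z$, then $j(E,z)=-hn/m_z$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:D} applied to $\pi$, we have $w(n,n')\neq0$ if and only if $\cI_z=(\pi^s)$. This gives (2).

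For (1), assume by symmetry that $\gamma=\alpha$. If $p$ divides $j_z$, then $(a,a')$ is a multiple of $\mu$ modulo $p$, so $w(a,a')=0$. By \eqref{eq:D}, $(\sigma-1)^ix$ is then a unit times $\alpha^ix$ for every $i$. The relation
\[ 0=(\sigma^p-1)x=\sum_{i=1}^p\binom pi(\sigma-1)^ix \]
shows that $(\alpha^{p-1})=(p)\subset(\pi^{(p-1)s})$. Hence $\cI_z=(\pi^s)$, contradicting $w(\mu)=0$.

In (3) we have $a=0$. If $w(0,1)$ were zero, a unit multiple of $y$ would be invariant, and $\sigma$ would act trivially on $E$. So $\beta$ generates $\cI_z=(y^{a'})$, and $h=a'$.
\end{proof}

\section{Base change of degree $p$}\label{sec:step}

\subsection{The formula}
Let $\cY\to\cY_0$ be the minimal toric resolution. Blowing up fixed nodes, we obtain an adapted model $\cZ'\to\cZ$ with a morphism $\rho\colon\cZ'\to\cY$. On $\cZ'$ we put
\[ \Psi=s\cZ'_k-\Phi=\sum_E\psi(E)\,n_EE,\qquad \psi(E)=s-a_E/n_E\geq0. \]
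The function $\psi$ is $\sigma$-invariant, so it defines a function on the components of $\cY_k$. Since $\rho_*\cZ'_k=\cY_k$, and since $\Psi$ is pulled back from $\cZ$, we have
\begin{equation}\label{eq:inter}
\Psi\cdot\rho^*\wl_\cY=\sum_{E\subset\cY_k}\psi(E)\chi_E,\qquad
-\Psi^2=\sum_znn'\Big(\frac an-\frac{a'}{n'}\Big)^2=\sum_z\lambda_zj_z^2.
\end{equation}
Here and in the theorem, $z$ runs over the nodes of $\cZ$.

\begin{theorem}\label{thm:step}
We have $\rho^*\wl_\cY=\wl_{\cZ'}+(p-1)\Psi$, and
\begin{align}
p\,\Sw(C)-\Sw(C_L)&=(p-1)\Big(\sum_{E\subset\cY_k}\psi(E)\chi_E+p\sum_z\lambda_zj_z^2\Big),\label{eq:stepSw}\\
p\,\tau(C)-\tau(C_L)&=\frac{p^2-1}{12}\sum_z\lambda_z(j_z^2-\eps_z).\label{eq:steptau}
\end{align}
\end{theorem}

Apply \eqref{eq:steptau} and Lemma~\ref{lem:node}(1) along a tower that realizes semistable reduction. This gives the following consequence.

\begin{cor}\label{cor:tau}
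We have $\tau(C)\geq0$. If $\tau(C)=0$, then $\tau$ vanishes along every tower of tame extensions and steps over $K$, and $j_z=\eps_z$ for every node of every adapted model of each step.
\end{cor}

\subsection{Preliminaries for the proof}
We need logarithmic versions of the two exact sequences used in \cite[\S11]{EHN}.

\begin{lemma}\label{lem:seq}
There are exact sequences
\begin{gather}
0\to\cO_{\cZ'}/(\pi^{(p-1)s})\to\Omega_{\cZ'/R}\to\Omega_{\cZ'/R_L}\to0,\label{eq:A}\\
0\to\rho^*\Omega_{\cY/R}\to\Omega_{\cZ'/R}\to\Omega_{\cZ'/\cY}\to0,\label{eq:B}
\end{gather}
and $L\rho^*\Omega_{\cY/R}=\rho^*\Omega_{\cY/R}$. The sheaf $\Omega_{\cZ'/\cY}$ is a line bundle of degree $-(p-1)\Phi^2$ on the divisor $(p-1)\Phi$.
\end{lemma}

\begin{proof}
A completed local ring of $\cY$ has the form $R[\![x',y']\!]/(t-h)$, where $h$ is a unit times a monomial. So $\Omega_{\cY/R}$ is the quotient of a free module of rank two by the relation $d\log h$. This relation is non-zero, because $C$ is smooth. The assertion about $L\rho^*$ follows.

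The same description applies to $\Omega_{\cZ'/R_L}$, with a non-zero relation $\theta$. Then $\Omega_{\cZ'/R}$ is the quotient of $(\Omega_{R_L/R}\otimes\cO)\oplus\cO^2$ by $(d\log\pi,-\theta)$. As $\Omega_{R_L/R}\cong R_L/(\pi^{(p-1)s})$, we get \eqref{eq:A}.

Next, lift $\rho$ to a map $\tilde\rho\colon R[\![x',y']\!]\to R[\![x,y]\!]$ that sends the equations of the components to units times monomials. The completed local ring of $\cZ'$ is a quotient of the two-dimensional regular ring $R[\![x,y]\!]/(t-\tilde\rho h)$, so it is equal to it. The relation of $\Omega_{\cY/R}$ therefore pulls back to the relation of $\Omega_{\cZ'/R}$. On generators, the map is a $2\times2$ matrix with non-zero determinant. This proves \eqref{eq:B}.

The divisor of this determinant is
\begin{equation}\label{eq:det}
\wl_{\cZ'}+(p-1)s\cZ'_k-\rho^*\wl_\cY.
\end{equation}
It is pulled back from $\cZ$, so it equals $(p-1)\Phi$ by Proposition~\ref{prop:quotient}. Toric blow-ups are log \'etale, so $\Omega_{\cZ'/\cY}$ is the pullback of $\Omega_{\cZ/\cY_0}$ and is locally generated by one element. It is thus a line bundle on $(p-1)\Phi$. The rules $dh\mapsto\sigma h-h$ and $d\log h\mapsto\sigma h/h-1$ define a surjection from it onto $\cI/\cI^2=\cO(-\Phi)|_\Phi$, which determines its degree.
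\end{proof}

\subsection{Proof using localized Chern classes}
We write $c_2$ for the degree of the second Chern class localized on the special fiber. It satisfies the Whitney and projection formulas \cite[\S1]{Bloch}. For a line bundle $\mathscr N$ on an effective vertical divisor $D$, the localized first Chern class is $D$, and $c_2(\mathscr N)=D^2-\deg\mathscr N$. The logarithmic form of Bloch's conductor formula \cite[\S6.2]{KS} states that $c_2(\Omega_{\cC/R})=\Sw(C)$ for every sncd-model $\cC$ of $C$.

\begin{proof}[Proof of Theorem~\ref{thm:step}]
The first assertion says that \eqref{eq:det} equals $(p-1)\Phi$, which we have just seen. Computing $c_2(\Omega_{\cZ'/R})$ from \eqref{eq:A} and from \eqref{eq:B} gives
\begin{multline*}
\Sw(C_L)+(p-1)s(2g-2)\\
=p\,\Sw(C)+(p-1)\Phi\cdot\rho^*\wl_\cY+(p-1)^2\Phi^2+(p-1)\Phi^2.
\end{multline*}
Since $\Phi^2=\Psi^2$, this reads
\[ p\,\Sw(C)-\Sw(C_L)=(p-1)\big(\Psi\cdot\rho^*\wl_\cY-p\Psi^2\big), \]
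which is \eqref{eq:stepSw}. We insert this into \eqref{eq:DRR}, with $F=(p-1)\Psi$ and $\Lambda(\cZ')=\Lambda(\cZ)$, and obtain
\[ 12\big(p\,\tau(C)-\tau(C_L)\big)=-(p^2-1)\Psi^2-\big(p\Lambda(\cY)-\Lambda(\cZ)\big). \]

An orbit of $p$ nodes maps to one node with the same value of $\lambda$, so it does not contribute to the last bracket. At a fixed node $z$, the class of $t$ is $pm_z\mu$. The largest integer dividing it in $\ker w$ is $p^{\eps_z}m_z$. As $\ker w$ has index $p$, formula \eqref{eq:toric} shows that the nodes of $\cY$ over the image of $z$ contribute $p^{2\eps_z-1}\lambda_z$ to $\Lambda(\cY)$. Hence $p\Lambda(\cY)-\Lambda(\cZ)=(p^2-1)\sum_z\lambda_z\eps_z$, and \eqref{eq:steptau} follows from \eqref{eq:inter}.
\end{proof}

\section{The different function}\label{sec:diff}

\subsection{Definitions}

\subsubsection{}
Let $X$ be the Berkovich analytification of $C$ over the completion of $K^s$, with the metric determined by $v$. We refer to \cite{BPR} for its structure. All finite graphs in $X$ are assumed to have vertices of type 2. A point $\xi$ of type 2 has a residue curve $X_\xi$, of genus $g_\xi$, whose closed points are the \emph{directions} $e$ at $\xi$.

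Let $M$ be an extension of $K$. Restriction of valuations sends $(\xi,e)$ to a flag $(E,z)$ on some sncd-model of $C_M$, and the fibers of this map are the $\Gal(K^s/M)$-orbits. Let $b_M(\xi)$ be the number of points over $E$. The slopes along $e$ of the functions $v(h)$, with $h\in M(C)^\times$, form a subgroup of $\Z$. We denote its positive generator by $q_M(e)$.

We say that $M$ \emph{splits} $\xi$ if $n_E=1$. This holds for all large $M$. It implies that $E=X_\xi$, that $b_M(\xi)=q_M(e)=1$, and that the model is log smooth along $E$.

\subsubsection{}\label{sss:skeleton}
Let $\cC$ be an sncd-model of $C$ whose skeleton contains the image of a Galois-stable skeleton of $X$. Let $\Sigma\subset X$ be the preimage of the skeleton of $\cC$. It is a finite graph, because over each edge a suitable monomial has non-zero slope. It is connected, by path lifting. So $\Sigma$ is the skeleton of a semistable sncd-model over some extension of $K$, which we may choose to dominate $\cC$. Every finite graph in $X$ lies in such a $\Sigma$.

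\subsubsection{}
Fix a non-zero rational differential form $\eta$ on $C$. Viewing it as a rational section of $\wl$, put
\[ \wt_M(\xi)=\frac{\mathrm{ord}_E(\eta)}{n_E\,[M:K]}. \]
Up to normalization, this is the weight function of \cite{MN,BN}. Over an edge of a skeleton it equals $v(\eta/\theta)$, where $\theta$ generates $\wl$ at the corresponding node. So it extends to a continuous piecewise affine function on every finite graph in $X$.

The value $\wt_M(\xi)$ is the same for all $M$ that split $\xi$, and we denote it by $\wt_\infty(\xi)$. We put
\[ f_M=\wt_M-\wt_\infty \]
and write $f'_M(e)$ for the outgoing slope along $e$. If $M$ splits $\xi$, then $f'_M(e)=0$ for all $e$ at $\xi$, by log smoothness. Up to sign, normalization and an additive constant, $f_M$ is the different function of \cite{Wae} for a large extension of $M$.

\subsection{Basic properties}
Part (2) of the next lemma is a form of the Riemann--Hurwitz formula in \cite[1.6]{Wae}.

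\begin{lemma}\label{lem:local}
Let $(\xi,e)$ lie over the flag $(E,z)$ of $C_M$.
\begin{enumerate}
\item The ramification index of $X_\xi\to E$ at $e$ is $q_M(e)\,n_E/m_z$. There are $m_z/q_M(e)$ directions over $(E,z)$.
\item The sum $S_M(\xi)=\sum_{e\in X_\xi}\big(f'_M(e)-q_M(e)+1\big)$ has finitely many non-zero terms, and
\[ S_M(\xi)=\frac{\kappa_E}{b_M(\xi)}+2-2g_\xi. \]
\item Tame extensions of $M$ change neither $f_M$ nor $q_M$. Let $M'/M$ be a step, and realize the flag $(\tilde E,\tilde z)$ of $C_{M'}$ below $e$ as a node of an adapted model. With $j(e)=j(\tilde E,\tilde z)$ and $\eps(e)=\eps_{\tilde z}$, we have
\[ q_M(e)=p^{\eps(e)}q_{M'}(e),\qquad f'_M(e)=f'_{M'}(e)+(p-1)\,j(e)\,q_{M'}(e). \]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $z$ is a node, with coordinates $x,y$ and multiplicities $n=n_E$ and $n'$. On an initial segment of the corresponding edge, every function has the valuation of a monomial $x^iy^{i'}$. The slope along $e$ is linear in $(i,i')$, zero on $(n,n')$ and positive on $(0,1)$. So it equals
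\begin{equation}\label{eq:slope}
q_M(e)\,(i'n-in')/m_z.
\end{equation}
The slope of $v(y)$ is the ramification index. The degrees of the maps $X_\xi\to E$, for all $\xi$ over $E$, add up to $n$, because a reduced special fiber over an extension of $M$ pushes forward to the special fiber over $M$. This gives the number of directions.

(2) Choose the model so that the closure of the divisor of $\eta$ on $C_M$ misses $E$. At a node $z\in E$, let $i,i'$ be the orders of $\eta$ along the two components. By (1) and \eqref{eq:slope}, the sum of $\wt'_M-q_M$ over the directions above $z$ is $i'n-in'-m_z$. Summing over the nodes gives $\chi_E-\sum m_z=\kappa_E$. Any other point of $E$ becomes a node after a blow-up, which does not change $\kappa_E$, so it contributes zero. Thus
\[ \sum_{e\in X_\xi}\big(\wt_M'(e)-q_M(e)\big)=\kappa_E/b_M(\xi). \]
For a field that splits $\xi$ this reads $\sum_e(\wt'_\infty(e)-1)=2g_\xi-2$. Now subtract.

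(3) A tame extension preserves $\wl$, and it enlarges the lattice of monomials by an element of slope zero. For a step, the quotient map is \'etale at a node that is not fixed. At a fixed node, the image of $\ker w$ in $\Z^2/\Z\mu$ has index $p^{\eps}$, which gives the first formula. By Theorem~\ref{thm:step}, over the edge of this node we have $f_M-f_{M'}=(p-1)\,v(\pi^s/x^ay^{a'})$. The second formula now follows from \eqref{eq:slope}.
\end{proof}

In particular, $j(e)$ and $\eps(e)$ do not depend on the adapted model. Since $m_z$ is constant along an edge, (1) also shows that $q_M$ is piecewise constant on finite graphs.

\begin{lemma}\label{lem:slopes}
We have $f_M\geq0$, and $f'_M(e)\equiv q_M(e)-1\bmod 2$ for every direction $e$. If $\tau(C_M)=0$, then $|f'_M(e)|\leq q_M(e)-1$.
\end{lemma}

\begin{proof}
Choose a Galois extension of $M$ that splits $\xi$. After a tame extension of $M$, it is a tower of steps $M=M_0\subset\cdots\subset M_r$. We let the tower pass through the fixed field $M_e$ of the stabilizer of $e$. Since $\psi\geq0$ in each step, we have $f_M\geq0$. With the evident notation, Lemma~\ref{lem:local}(3) gives
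\[ f'_M(e)=(p-1)\sum_{i=1}^r j_i\,q_{M_i}(e),\qquad q_M(e)-1=(p-1)\sum_{i=1}^r\eps_i\,q_{M_i}(e). \]
The last assertion now follows from Corollary~\ref{cor:tau}, and the congruence is clear if $p$ is odd.

Let $p=2$. We must show that $j_i\equiv\eps_i\bmod2$ whenever $q_{M_i}(e)=1$. In the steps below $M_e$ the flag is not fixed, so $j_i=\eps_i=0$. In the steps above $M_e$ there is only one direction over the flag, so $m_z=q_{M_i}(e)=1$. Parts (1) and (2) of Lemma~\ref{lem:node} then give the congruence.
\end{proof}

\subsection{A formula for the wild part}

\begin{theorem}\label{thm:integral}
Let $\cC$ and $\Sigma$ be as in \ref{sss:skeleton}. Write $f=f_K$ and $q=q_K$, and let $f(E)$ be the value of $f$ at the points over a component $E$ of $\cC_k$. Then
\[ 12\,c_\wild(J)=\Sw(C)+2\sum_Ef(E)\chi_E+\int_\Sigma\big(f'^2+q^2-1\big). \]
\end{theorem}

\begin{proof}
Apply \eqref{eq:DRR} to the semistable model $\cC'$ with skeleton $\Sigma$, defined over an extension of degree $N$. Its edges have length $1/N$, and the coefficient of $F$ at a vertex $\xi$ is $Nf(\xi)$. Hence
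\[ F\cdot\rho^*\wl_\cC=N\sum_Ef(E)\chi_E,\qquad -F^2=N\int_\Sigma f'^2,\qquad \Lambda(\cC')=N\int_\Sigma1. \]
Let $\Sigma_z$ be the preimage of the edge of a node $z$ of $\cC$, and let $\varphi$ be a piecewise affine function on this edge, with total variation $\mathrm{Var}(\varphi)$. By Lemma~\ref{lem:local}(1), a general point of the edge has $m_z/q$ preimages. So
\begin{equation}\label{eq:var}
\int_{\Sigma_z}q\,|\varphi'|=m_z\,\mathrm{Var}(\varphi).
\end{equation}
Take $\varphi=v(x^iy^{i'})$ with $i'n-in'=m_z$. Then $|\varphi'|=q$ and $\mathrm{Var}(\varphi)=m_z/(nn')$. Thus $\Lambda(\cC)=\int_\Sigma q^2$, and the formula follows.
\end{proof}

\section{The lower bound}\label{sec:lower}

In this section we prove Theorem~\ref{thm:B}.

\subsection{The case $p=2$}
By Lemma~\ref{lem:slopes}, the integers $|f'|$ and $q$ are distinct. Hence $f'^2+q^2-1\geq2q|f'|$. Theorem~\ref{thm:integral} and \eqref{eq:var} give
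\[ 12\,c_\wild(J)-\Sw(C)\geq2\sum_Ef(E)\chi_E+2\sum_{\text{nodes }z\in E\cap E'}m_z\,|f(E)-f(E')|. \]
Since $f\geq0$, the right side is non-negative by Lemma~\ref{lem:comb}(2).

\subsection{The case of odd $p$}
We must show that $\tau(C)\leq\frac{p+1}{8p}\Sw(C)$. By passing through a tower that realizes semistable reduction, it suffices to prove for each step $L/K$ that
\begin{equation}\label{eq:stepineq}
p\,\tau(C)-\tau(C_L)\leq\frac{p+1}{8p}\big(p\,\Sw(C)-\Sw(C_L)\big).
\end{equation}

We apply Lemma~\ref{lem:comb}(2) to the function $\psi$ on $\cY$. Along the chain of $\cY$ corresponding to a fixed node $z$ of $\cZ$, this function is monotone with total variation $m_zj_z/(nn')$, and all nodes have $m=p^{\eps_z}m_z$. Across the other nodes it is constant. So $\sum_E\psi(E)\chi_E\geq-\sum_zp^{\eps_z}\lambda_zj_z$, and \eqref{eq:stepSw} yields
\[ p\,\Sw(C)-\Sw(C_L)\geq p(p-1)\sum_z\lambda_z\big(j_z^2-p^{\eps_z-1}j_z\big). \]
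In view of \eqref{eq:steptau}, it remains to check at each node that
\[ j^2-\eps\leq\tfrac32\big(j^2-p^{\eps-1}j\big). \]
For $\eps=1$ this says $(j-1)(j-2)\geq0$, and for $\eps=0$ it says $pj^2\geq3j$. Both hold, because $j$ is a non-negative integer and $p\geq3$. This proves \eqref{eq:stepineq}.

\subsection{Optimality}

\begin{example}
Put $N=2$ if $p$ is odd, and $N=3$ if $p=2$. Let $C$ be the curve
\[ y^N=x^p-x-t^{-1}. \]
Let $L=K(\theta)$ with $\theta^p-\theta=t^{-1}$. Whatever the characteristic of $K$, we have $v(p\theta^{p-1})>0$. The substitution $x=\theta+x_1$ therefore shows that $L/K$ is cyclic of degree $p$ with $s=1$, and that $C_L$ has a smooth model with special fiber $y^N=x_1^p-x_1$. The generator $\sigma$ acts on this fiber by a translation of $x_1$. The quotient is rational, and the point at infinity is fixed with jump $N$. In particular, $\Sw(C)=2g=(p-1)(N-1)$.

The point at infinity of $C$ is $K$-rational. Let $T$ be a local equation of its closure at the fixed point, and blow up the fixed point. At the resulting node,
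\[ \cI=(\sigma\pi/\pi-1,\ \sigma T/T-1)=(\pi,T^N). \]
The edge of this node is parametrized by $r=v(T)/v(\pi)\in[0,1]$, and along it we have $a_E/n_E=\min(1,Nr)$. So on a dominating adapted model, the nodes that subdivide $[0,1/N]$ have $j_z=N$, and their $\lambda_z$ add up to $1/N$. Now \eqref{eq:steptau} gives
\[ c_\wild(J)\leq\frac{(p-1)(N-1)}4-\frac{(p^2-1)(N^2-1)}{12pN}=\gamma_p\,\Sw(C). \]
By the lower bound, this is an equality. The proof of Theorem~\ref{thm:B} is complete.
\end{example}

\section{The base change conductor in the weakly ramified case}\label{sec:weak}

In this section we prove Theorem~\ref{thm:A}. A tame extension affects neither weak ramification nor the vanishing of $\tau$, and the assertion about $c_\tame$ concerns only purely wild extensions. So we assume that $G=\Gal(K'/K)$ is a $p$-group.

\subsection{Points of positive genus}\label{ss:pos}
Let $\xi\in X$ have $g_\xi>0$. It corresponds to a component of the semistable model, so $K'$ splits $\xi$. Let $I$ be the group of elements of $G$ that fix $\xi$ and act trivially on $X_\xi$, and put $M=(K')^I$. For a direction $e$ at $\xi$, let $G_e\subset G$ be its stabilizer and put $H_e=G_e/I$.

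Let $E$ be the component over $M$ below $\xi$. We have $b_M(\xi)=1$, and $X_\xi\to E$ is purely inseparable of degree $n_E$. Hence $g_E=g_\xi$, and $H_e$ acts faithfully on $E$ with the same ramification groups as on $X_\xi$.

\begin{proof}[Proof of Theorem~\ref{thm:A}(2)]
If $C$ is not weakly ramified, some $H_e$ contains an element $\sigma$ of order $p$ with jump at least $2$ at $e$. By Lemma~\ref{lem:node}(3), the step $M/M^\sigma$ has a node with $j_z\geq2$. This step occurs in a tower over $K$, so $\tau(C)>0$ by Corollary~\ref{cor:tau}.
\end{proof}

From now on, $C$ is weakly ramified.

\begin{lemma}\label{lem:pos}
Suppose that $f'_M(e)\leq q_M(e)-1$ for all directions $e$ at $\xi$. Then $m_z=n_E$ for all $z\in E$. Moreover, $f'_K(e)\geq0$ if $H_e$ is trivial, and otherwise
\[ f'_K(e)=1-|H_e|\geq1-q_K(e). \]
\end{lemma}

\begin{proof}
Put $n=n_E$. By Lemma~\ref{lem:local}(2),
\[ 0\geq S_M(\xi)=(n-1)(2g_\xi-2)+\sum_{z\in E}(n-m_z). \]
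So all terms on the right, and all terms of $S_M(\xi)$, vanish. With Lemma~\ref{lem:local}(1) this gives $m_z=q_M(e)=n$ and $f'_M(e)=n-1$. It also shows that $n=1$ unless $g_\xi=1$.

Choose a tower from $K$ to $M$ that passes through $M^{H_e}$. The steps below $M^{H_e}$ do not fix the flag, so they change neither $f'$ nor $q$. This settles the case $H_e=1$. The group $H_e$ has $1$ as its only ramification jump. By Herbrand's theorem, each remaining step acts on its residue curve with jump $1$.

Suppose that $n=1$. Choose $h\in M(C)$, regular at the generic point of $E$, whose restriction to $E$ has trace $1$ under $H_e$. Let $\pi_M$ be a uniformizer of $M$. The invariant function $x_0=\sum_{\sigma\in H_e}\sigma(\pi_Mh)$ satisfies $x_0/\pi_M=1$ on $E$. So over each field between $M^{H_e}$ and $M$, it has order one along the component below $\xi$ and slope zero along $e$. By \eqref{eq:slope}, the multiplicity of that component then equals $m_z$. Lemma~\ref{lem:local}(1) now shows that $q$ is the ramification index at $e$, and Lemma~\ref{lem:node}(3) gives $j=-1$ in each step. Summing over the steps, we find $q_K(e)=|H_e|$ and $f'_K(e)=1-|H_e|$.

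Suppose that $n>1$, so that $g_\xi=1$. If an element of order $p$ of $H_e$ has $r$ fixed points, the Riemann--Hurwitz formula reads $2p=2r(p-1)$. So $p=r=2$, the curve $X_\xi$ is ordinary, and $H_e=\{\pm1\}$. There is one step, and it has $j=-1$. Hence $f'_K(e)=(n-1)-n=-1$, while $q_K(e)\geq n\geq2$.
\end{proof}

\subsection{Computation of $c_\wild(J)$}

\begin{theorem}\label{thm:weak}
If $C$ is weakly ramified, then $\tau(C)=0$.
\end{theorem}

\begin{proof}
We use induction on $|G|$, the case $G=1$ being clear. By the induction hypothesis and Lemma~\ref{lem:slopes},
\begin{equation}\label{eq:IH}
|f'_M|\leq q_M-1\qquad\text{for every field $M$ with }K\subsetneq M\subset K'.
\end{equation}
Choose a step $L/K$ inside $K'$ and an adapted model $\cZ$ of $C_L$. Call a direction $e$ \emph{defective} if $|j(e)|>\eps(e)$ for this step. Since $\tau(C_L)=0$, formula \eqref{eq:steptau} reduces us to showing that no direction is defective.

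Let $B\subset X$ be the preimage of the union of the closed edges of $\cZ$ with $j_z>\eps_z$. It is a finite graph, and the defective directions are exactly those that point along $B$. Indeed, an adapted model dominating $\cZ$ gives the same sum in \eqref{eq:steptau}. The nodes that subdivide edges of $\cZ$ already account for this sum, so all its other nodes have $j_z=\eps_z$.

\smallskip
\emph{We first prove that $|f'_K|\leq q_K-1$ everywhere.} If $e$ is not defective, then
\[ |f'_K(e)|\leq q_L(e)-1+(p-1)\,\eps(e)\,q_L(e)=q_K(e)-1. \]
So the segments on which $|f'_K|\geq q_K$ form a finite subgraph of $B$. Suppose that it is non-empty, and let $\xi$ be a vertex of it at which $f_K$ is maximal. Then every direction at $\xi$ has $f'_K\leq q_K-1$, and some direction $e$ has $f'_K(e)\leq-q_K(e)$. If $g_\xi>0$, this contradicts Lemma~\ref{lem:pos}. The hypothesis of that lemma holds by \eqref{eq:IH} if $M\neq K$, and by the choice of $\xi$ if $M=K$.

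So $g_\xi=0$. Let $(E,z)$ be the flag of $C$ below $e$, and put $b=b_K(\xi)$ and $q=q_K(e)$. The congruence in Lemma~\ref{lem:slopes} gives $f'_K(e)\leq-q-1$. Thus each of the $m_z/(bq)$ directions at $\xi$ over this flag contributes at most $-2q$ to $S_K(\xi)$, and no direction contributes a positive amount. Hence $S_K(\xi)\leq-2m_z/b$. But Lemmas~\ref{lem:local}(2) and~\ref{lem:comb}(1) give $S_K(\xi)\geq2-2m_z/b$. This contradiction proves the bound.

\smallskip
\emph{We now prove that $B$ is empty.} Suppose not, and let $\xi$ be a vertex of $B$ at which $f_K-f_L$ is minimal. There are defective directions at $\xi$, and all of them have $j>\eps$. For such a direction, the bound just proved and \eqref{eq:IH} give
\[ (p-1)(j-\eps)\,q_L\leq q_L-1-f'_L\leq2q_L-2. \]
This is impossible if $p$ is odd. So $p=2$, and every defective direction at $\xi$ satisfies
\begin{equation}\label{eq:bad}
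j=\eps+1,\qquad f'_L\leq-1,\qquad f'_K>f'_L.
\end{equation}

If $g_\xi>0$, we apply Lemma~\ref{lem:pos} over both $L$ and $K$. The group $H_e$ for $L$ is a subgroup of the one for $K$. So $f'_L(e)<0$ implies $f'_K(e)\leq f'_L(e)$, contrary to \eqref{eq:bad}.

Finally, let $g_\xi=0$. Let $E$ and $\bar E$ be the components over $L$ and $K$ below $\xi$. Since $E$ carries a fixed flag, it is $\sigma$-stable, so $b_K(\xi)=b_L(\xi)=b$. Lemma~\ref{lem:local} gives
\[ \kappa_{\bar E}-\kappa_E=b\,\big(S_K(\xi)-S_L(\xi)\big)=\sum_{z\in E}m_z\big(j(E,z)-\eps_z\big). \]
The image of a flag $(E,z)$ has $m$ equal to $m_z$ or $2m_z$, so $d_E$ divides $d_{\bar E}$. By Lemma~\ref{lem:comb}(1), the left side is divisible by $2d_E$. On the right, a defective flag contributes $m_z$, and any other flag contributes $0$ or $-2m_z$. The sum of the $m_z$ over the defective flags is therefore a positive multiple of $2d_E$.

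By \eqref{eq:bad}, each defective direction contributes at most $-q_L$ to $S_L(\xi)$. By \eqref{eq:IH}, no direction contributes a positive amount. Hence
\[ b\,S_L(\xi)\leq-\sum_{z\text{ defective}}m_z\leq-2d_E\leq\kappa_E. \]
This contradicts the identity $b\,S_L(\xi)=\kappa_E+2b$ of Lemma~\ref{lem:local}(2).
\end{proof}

\subsection{Computation of $c_\tame(J)$}
The following result completes the proof of Theorem~\ref{thm:A}. It extends \cite[Thm.~9.4]{EHN}. Dedekind reciprocity is used in a similar way for complex fibrations in \cite{LT}.

\begin{theorem}
Let $C$ be weakly ramified, and let $K'/K$ be purely wild. Then $\Delta(\cC)=0$ for every sncd-model $\cC$ of $C$, and $c_\tame(J)=u/2$.
\end{theorem}

\begin{proof}
Let $E$ be a component of $\cC_k$, and let $\xi$ lie over it. We claim that the number of points $z\in E$ with $m_z\neq n_E$ is $0$ or $2$. By Theorem~\ref{thm:weak} and Lemma~\ref{lem:slopes}, we have $|f'_M|\leq q_M-1$ for every extension $M$ of $K$. If $g_\xi=0$, then $S_K(\xi)\leq0$ gives $\kappa_E<0$, and the claim follows from Lemma~\ref{lem:comb}(1).

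If $g_\xi>0$, take $M$ as in \ref{ss:pos}. By Lemmas~\ref{lem:pos} and~\ref{lem:local}(1), $q_M(e)$ is the ramification index at $e$ of $X_\xi$ over the component of $C_M$. Each step between $M^{H_e}$ and $M$ has $j\neq0$, so it has $\eps=1$ by Corollary~\ref{cor:tau}. Thus passing from $M$ to $K$ multiplies both $q$ and the ramification index by $|H_e|$. By Lemma~\ref{lem:local}(1), $m_z=n_E$ for all $z\in E$. This proves the claim.

Let $\mathbf s(a,b)$ be the Dedekind sum. It is odd in $a$ and depends only on $a$ modulo $b$. For coprime positive integers it satisfies
\[ 12\big(\mathbf s(a,b)+\mathbf s(b,a)\big)=\frac ab+\frac ba+\frac1{ab}-3. \]
With $n_z$ as in the proof of Lemma~\ref{lem:comb}, we therefore have
\[ \Delta(\cC)=12\sum_E\ \sum_{\text{nodes }z\in E}\mathbf s\Big(\frac{n_z}{m_z},\frac{n_E}{m_z}\Big). \]
The terms with $m_z=n_E$ vanish. If $E$ has two other nodes $z$ and $z'$, then $n_z+n_{z'}\equiv0\bmod n_E$, so their terms cancel. Hence $\Delta(\cC)=0$, and Proposition~\ref{prop:DRR} gives $c_\tame(J)=u/2$.
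\end{proof}

\end{document}
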